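\documentclass[epj,onecolumn]{svjour}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Energy cascade along the dispersion relation of a finite elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The weakly nonlinear motion of a finite plate is studied from the F\"oppl--von K\'arm\'an equations, with periodic boundary conditions and no statistical closure. We prove that the discreteness of the modes puts no bound on the range of an energy cascade. For every periodic cell and every $K$, solutions of arbitrarily small amplitude $\varepsilon$ carry almost all their energy from wavenumbers below $|k_*|/K$ to a single mode $k_*$. Their space-time spectrum lies on a dispersion relation with a shift of order $\varepsilon^2$ and a width of order $\varepsilon^4$. Sobolev norms can therefore grow from arbitrarily small to arbitrarily large values. The transfer is induced by weak spectator waves, and it occurs even in cells where four-wave resonances exchange no energy. A true finite size constraint is also proved. In a rational rectangle the averaged stretching energy is almost conserved, and it keeps the wave action from vanishing unless the motion is nearly developable.
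}

\maketitle

Weak Turbulence Theory (WTT) predicts that weakly coupled waves pass their energy to small scales while remaining close to their linear dispersion relation~\cite{ZLF}. The theory lets the size of the system go to infinity before the amplitude goes to zero. If the amplitude is reduced in a system of fixed size, only exact resonances survive. They are scarce, and the cascade is commonly expected to stop.

Thin plates are well suited to this question because their motion can be resolved in both space and time. Mordant~\cite{Mordant} observed a cascade along a narrow, slightly shifted dispersion relation, and found discrete modes where the spectrum falls off. He suggested that discreteness may cause this cutoff. To our knowledge it has not been established whether the plate equations allow a weakly nonlinear cascade over a wide range of scales in a finite domain. We show that they do, and we identify a constraint that finite size does impose.

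Earlier work is reviewed first. We then describe the model, state the main theorem and construct the modes that carry the cascade. The space-time spectrum is obtained next, and the last part deals with finite size effects.

\section{Summary of previous results}

\subsection{Theoretical results}

In suitable units the deflection $\zeta$ and the stress function $\chi$ obey
\begin{equation}
\partial_{tt}\zeta+\Delta^2\zeta=[\zeta,\chi],\qquad \Delta^2\chi=-\tfrac12[\zeta,\zeta],
\label{fvk}
\end{equation}
with $[a,b]=a_{xx}b_{yy}+a_{yy}b_{xx}-2a_{xy}b_{xy}$. The linear dispersion relation is $\omega=|k|^2$. D\"uring, Josserand and Rica~\cite{During06,During17} obtained the kinetic equation by a statistical closure. It contains $2\leftrightarrow2$ and $3\leftrightarrow1$ resonances, and its cascade spectrum scales as $P^{1/3}$ with the energy flux $P$. The leading frequency shift is given in~\cite{During17,Yokoyama}. In finite systems, the usual approach is to study clusters of exact resonances of the lowest order. The turbulence is called frozen when these cannot carry energy to small scales~\cite{Pushkarev,Kartashova,Lvov}.

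The closest rigorous work concerns the cubic Schr\"odinger equation. Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CKSTT} proved arbitrarily large growth of Sobolev norms on the square torus, and Guardia and Kaloshin~\cite{GK} estimated the time needed. Irrational tori are studied in~\cite{SW,GG} and six-wave resonances in~\cite{HP}. Chen~\cite{Chen} has recently obtained infinite cascades. For a beam equation with a local cubic term, chaotic-like exchanges among finitely many modes are proved in~\cite{GGMP}.

We know of no cascade theorem for (\ref{fvk}). The construction of~\cite{CKSTT} relies on a constant interaction coefficient. In a plate the coefficient varies from one quartet to another, and the resulting frequency shifts detune the resonances as fast as energy is exchanged. We borrow from~\cite{CKSTT} the use of a generic closed set of modes arranged in generations, and the final rescaling. Treating the actions of excited modes as parameters is familiar from KAM theory~\cite{KP}. The new step is to use such parameters to \emph{prescribe} the whole resonant quartic interaction of a set of modes (proposition~\ref{prop}).

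\subsection{Experimental results}

Measured spectra are steeper than the WTT prediction~\cite{Boudaoud}, which is now attributed mainly to damping~\cite{Humbert,Miquel}. Profilometry shows that the energy lies near the linear dispersion relation~\cite{Cobelli}. The shift and the width of this line were measured in~\cite{Mordant}, together with the appearance of separate peaks at high frequency. Damping and discreteness act together in an experiment. Here there is neither damping nor forcing, so that discreteness is examined alone.

\section{Description of the model and the main result}

\subsection{The periodic plate}

We take $\zeta$ and $\chi$ periodic with zero mean. Their wave vectors are the nonzero points of an arbitrary lattice $\mathcal L\subset\mathbb R^2$. A shortest vector $e$ of $\mathcal L$ is taken of unit length and along the $x$ axis. We set
$$a_k=\frac{|k|^2\zeta_k+i\dot\zeta_k}{\sqrt2\,|k|},\qquad a_k^+=a_k,\qquad a_k^-=\bar a_k,\qquad \|a\|_s^2=\sum_k|k|^{2s}|a_k|^2 .$$
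The norm $\|a\|_s$ is equivalent to that of $(\zeta,\dot\zeta)$ in $H^{s+1}\times H^{s-1}$. Equation (\ref{fvk}) becomes $i\dot a_k=\partial H/\partial\bar a_k$ with $H=H_2+H_4$. Here $H_2=\|a\|_1^2$, and $H_4\ge0$ is the stretching energy, the spatial mean of $\frac18(\Delta^{-1}[\zeta,\zeta])^2$. Explicitly,
\begin{equation}
H_4=\frac1{4!}\sum_{\sum\sigma_ik_i=0}W(\sigma_1k_1,\dots,\sigma_4k_4)\prod_{i=1}^4a_{k_i}^{\sigma_i},\qquad
W(k_1,\dots,k_4)=\frac1{4\prod_i|k_i|}\sum_{\rm pairings}\frac{(k_1\times k_2)^2(k_3\times k_4)^2}{|k_1+k_2|^4}.
\label{W}
\end{equation}
The last sum runs over the three pairings, and a term with a zero denominator is omitted. Since $(k_1\times k_2)^2\le|k_1||k_2||k_1+k_2|^2$, one has $0\le W\le3/4$. Moreover $W=0$ for collinear vectors, because a cylindrical surface bends without stretching.

Smooth solutions are global, by conservation of $H$ and the Brezis--Gallouet inequality~\cite{BG}. If $\zeta(\mathbf x,t)$ is a solution, so is $\zeta(\mu\mathbf x,\mu^2t)$. This scaling multiplies wave vectors by $\mu$ and $\|a\|_s$ by $\mu^{s+1}$.

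\subsection{The cascade}

\begin{theorem}\label{main}
Let $\mathcal L$ be any lattice, $s>1$ and $K>1$. There are a finite collinear set $\mathcal S\subset\mathcal L\setminus\{0\}$ and $k_*\in\mathcal S$ with the following property. For each $\delta\in(0,1)$ there are $\tau_*>0$ and smooth functions $F_k(\tau)$, $k\in\mathcal S$, such that
$$\sum_{k\in\mathcal S}|k|^2|F_k(\tau)|^2=1,\qquad F_k(0)=0\ \text{ for }|k|>|k_*|/K,\qquad \sum_{k\ne k_*}|k|^{2s}|F_k(\tau_*)|^2\le\delta^2 .$$
For every sufficiently small $\varepsilon>0$, there are a number $\varpi=1+O(\varepsilon^2)$ and a smooth solution of (\ref{fvk}) such that, uniformly for $0\le t\le\tau_*\varepsilon^{-4}$,
\begin{equation}
a_k(t)=\varepsilon F_k(\varepsilon^4t)\,e^{-i\varpi|k|^2t}+O(\varepsilon^3)\quad(k\in\mathcal S),\qquad \sum_{k\notin\mathcal S}|k|^{2s}|a_k(t)|^2\le\delta^2\varepsilon^2 .
\label{sol}
\end{equation}
\end{theorem}

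Thus all but a fraction $O(\delta^2)$ of the energy starts below $|k_*|/K$ and ends in the mode $k_*$. The cell is fixed while $\varepsilon\to0$, so the motion is arbitrarily deep in the discrete regime.

\begin{corollary}\label{cor}
For any $\mathcal L$, $s>1$ and $\delta>0$, some smooth solution has $\|a(0)\|_s\le\delta$ and $\|a(t)\|_s\ge1/\delta$ at a later time.
\end{corollary}

\begin{proof}
Apply the theorem with tolerance $1/4$. Since $|k_*|/K\ge1$, for small $\varepsilon$ the norm goes from at most $2\varepsilon(|k_*|/K)^{s-1}$ to at least $\frac12\varepsilon|k_*|^{s-1}$. Take $\varepsilon$ so small that the initial norm is below $\delta$. Rescale by an integer $\mu$ to bring it into $[2^{-s-1}\delta,\delta]$. The final norm is then at least $2^{-s-3}\delta K^{s-1}$, and $K$ is arbitrary. \qed
\end{proof}

\subsection{Removal of the non resonant terms}

We consider monomials $\prod_ia_{k_i}^{\sigma_i}$ with $\sum\sigma_ik_i=0$. The $k_i$ are called the indices, and $\Omega=\sum\sigma_i|k_i|^2$ is the mismatch. Let $\mathcal P_d$ be the space of real homogeneous polynomials of degree $d$ made of such monomials, with bounded coefficients. The Poisson bracket is $\{F,G\}=-i\sum_k(\partial_{a_k}F\,\partial_{\bar a_k}G-\partial_{\bar a_k}F\,\partial_{a_k}G)$. The following lemma is the standard Birkhoff reduction, see for instance~\cite{Bambusi}.

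\begin{lemma}\label{nf}
Fix a lattice, $s>1$, an even $r\ge6$ and $\kappa>0$. Near the origin there is an analytic canonical map $a=\Phi(u)$, which preserves smoothness, such that $\|\Phi(u)-u\|_s\le C\|u\|_s^3$ and
$$H\circ\Phi=H_2+Z+\mathcal R,\qquad Z=Z_4+Z_6+\dots+Z_r .$$
Each $Z_d\in\mathcal P_d$ contains only monomials with $|\Omega|<\kappa$, and the vector field of $\mathcal R$ has norm at most $C\|u\|_s^{r+1}$. The term $Z_4$ is the part of $H_4$ with $|\Omega|<\kappa$. Write $\partial H_4/\partial\bar a_k=\sum_\theta B_{k,\theta}$, where $B_{k,\theta}$ collects the cubic monomials with $\sum\sigma_i|k_i|^2=\theta$. Then the part of $Z_6$ with $\Omega=0$ is
\begin{equation}
\sum_{k,\theta:\ |\theta-|k|^2|\ge\kappa}\frac{|B_{k,\theta}|^2}{\theta-|k|^2}.
\label{Z6}
\end{equation}
\end{lemma}

\begin{proof}
The bracket maps $\mathcal P_d\times\mathcal P_{d'}$ into $\mathcal P_{d+d'-2}$, because the contracted index is fixed by momentum conservation. By Young's inequality, the vector field of an element of $\mathcal P_d$ has norm at most $C\|u\|_{\ell^1}^{d-2}\|u\|_{s'}$ for every $s'\ge0$, and $\|u\|_{\ell^1}\le C\|u\|_s$.

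For $d=4,6,\dots,r$ in turn, let $Y_d$ be the part of degree $d$ of the current Hamiltonian with $|\Omega|\ge\kappa$, each monomial being multiplied by $i/\Omega$. Then $Y_d\in\mathcal P_d$, and $\{H_2,Y_d\}$ cancels that part. Composing with the time-one flows of the $Y_d$ gives $\Phi$ and the estimates.

After the first step the sextic term is $\{Z_4,Y_4\}+\frac12\{H_4-Z_4,Y_4\}$. The first bracket has no monomial with $\Omega=0$, since it adds a mismatch of modulus below $\kappa$ to one of modulus at least $\kappa$. In the second bracket insert $\partial Y_4/\partial\bar a_k=i\sum_\theta B_{k,\theta}/(\theta-|k|^2)$, with the same restriction on $\theta$ as in (\ref{Z6}). The terms with $\Omega=0$ give (\ref{Z6}). \qed
\end{proof}

\section{Choice of the wave vectors}

The energy will be carried by waves parallel to $e$. They have many $3\to1$ resonances, but they do not interact because $W$ vanishes on them. A few oblique waves, the spectators, will provide the coupling.

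\subsection{A tree of collinear waves}

\begin{lemma}\label{tree}
Given $L$ and $r$, one can label the nodes of a complete ternary tree, with generations $n=0$ (leaves) to $n=L$ (root), by a set $S$ of nonzero integers such that:
\begin{enumerate}
\item[(i)] different nodes have different $|m|$;
\item[(ii)] the children $m_1,m_2,m_3$ of a node $p$ satisfy $\sum m_l=p$, $\sum m_l^2=p^2$ and $|m_l|\le\frac34|p|$;
\item[(iii)] if $\sigma=\pm1$ and integers $\nu_m$ with $\sum|\nu_m|\le r$ satisfy
\begin{equation}
\sum_{m\in S}\nu_mm^2=\sigma\Big(\sum_{m\in S}\nu_mm\Big)^2,
\label{clos}
\end{equation}
then $\sigma\sum\nu_mm\in S\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the root by $1$. Attach an angle $\varphi_p$ to each internal node $p$, and label its children by
$$m_l=\tfrac p3\big(1+2\cos(\varphi_p+2\pi l/3)\big),\qquad l=1,2,3 .$$
The two identities in (ii) hold for all angles. The inequality holds near $\varphi_p=\pi$, where the ratios $m_l/p$ are $2/3$, $2/3$, $-1/3$. The ratio of the labels of two different nodes is a nonconstant function of the angles.

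We claim that if (\ref{clos}) holds identically in the angles, then $\sigma\sum\nu_mm$ is identically zero or identically equal to one label. We use induction on trees in which every node has zero or three children. For a single node, (\ref{clos}) gives $\nu=0$ or $\nu=\sigma$.

Otherwise take a node $p$ whose children are leaves, with weights $\nu_1,\nu_2,\nu_3$. Put $z=\sum_l\nu_le^{2\pi il/3}$ and $\varphi=\varphi_p$. Then
$$\sum\nu_mm=M_1+\tfrac23p\,{\rm Re}(ze^{i\varphi}),\qquad \sum\nu_mm^2=M_2+\tfrac49p^2{\rm Re}(ze^{i\varphi})+\tfrac29p^2{\rm Re}(\bar ze^{2i\varphi}),$$
where $M_1$ and $M_2$ do not depend on $\varphi$. The second and first harmonics of (\ref{clos}) give $\bar z=\sigma z^2$ and $pz=3\sigma M_1z$. If $z\ne0$, then $\sigma z$ is a cube root of unity and $M_1=\sigma p/3$. Hence $\sigma\sum\nu_mm$ is the label of a child of $p$. If $z=0$, the three weights are equal. Add their common value to the weight of $p$ and delete the children. Both sums are unchanged, and the induction hypothesis applies.

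Properties (i) and (iii) therefore hold outside the zero sets of finitely many nonzero trigonometric polynomials. The angles with $e^{i\varphi_p}\in\mathbb Q(\sqrt{-3})$ are dense and give rational labels. Choose such angles near $\pi$, outside these zero sets, and clear denominators. \qed
\end{proof}

\subsection{The coupling induced by spectator waves}

Write $f_m$ for the amplitude of the mode $me$, $m\in S$, and $N_m=|f_m|^2$. For $q=(x,y)$ with $y\ne0$, formula (\ref{W}) gives
\begin{equation}
D(q;p_1,p_2):=W\big(p_1e,\,p_2e,\,q,\,-q-(p_1+p_2)e\big)=\frac{|p_1p_2|\,y^4}{4|q|\,|q+(p_1+p_2)e|}\Big(\frac1{|q+p_1e|^4}+\frac1{|q+p_2e|^4}\Big).
\label{D}
\end{equation}
A spectator at $q$ with unit action shifts the frequency of $f_m$ by $T(q,m)=D(q;m,-m)$, as in~\cite{Yokoyama,During17}. Its contribution to (\ref{Z6}) at fourth order in $f$ is
\begin{equation}
G(q;f)=\sum_{(Q,\theta)\ne(0,0)}\frac{|C_{Q,\theta}(q)|^2}{\theta-2Qx-Q^2}+\sum_{(Q,\theta)}\frac{|C_{Q,\theta}(-q)|^2}{\theta-|q|^2-|q-Qe|^2},
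\label{G}
\end{equation}
where
$$C_{Q,\theta}(q)=\frac12\sum_{\substack{\sigma m+\sigma'm'=Q\\ \sigma m^2+\sigma'm'^2=\theta}}D(q;\sigma m,\sigma'm')\,f_m^\sigma f_{m'}^{\sigma'},\qquad m,m'\in S .$$
The two sums in (\ref{G}) come from the terms of $B$ that contain $a_q$ and $\bar a_q$ respectively. They run over the finitely many $(Q,\theta)$ for which $C_{Q,\theta}$ has a term. By lemma~\ref{tree}(i), $Q=0$ occurs only with $\theta=0$. We call $q$ \emph{admissible} if $y\ne0$ and no denominator in (\ref{G}) vanishes. This excludes finitely many lines and circles.

A \emph{quartet} is a solution in $S$ of $m_1+m_2+m_3=m_4$ and $m_1^2+m_2^2+m_3^2=m_4^2$. Let $\mathcal V$ be the real vector space spanned by the $N_m$, the products $N_mN_{m'}$, and the polynomials $f_{m_1}f_{m_2}f_{m_3}\bar f_{m_4}+{\rm c.c.}$ of the quartets. On a line all $2\leftrightarrow2$ resonances are trivial, so that
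$$\Psi(q)=\sum_mT(q,m)N_m+G(q;f)$$
belongs to $\mathcal V$. Let $E_S=\sum_mm^2N_m$.

\begin{proposition}\label{prop}
There are finitely many admissible points $q_j$ such that every element of $\mathcal V$ can be written as $\sum_jJ_j\Psi(q_j)-\lambda E_S$, with all $J_j>0$ and $\lambda\in\mathbb R$. This remains true if the $q_j$ are slightly moved.
\end{proposition}

\begin{proof}
It suffices to show that the convex cone generated by all the $\Psi(q)$ is the whole quotient $\mathcal V/\mathbb RE_S$. Indeed, the origin is then interior to the convex hull of finitely many $\Psi(q_j)$. This is an open condition, and it gives representations with strictly positive coefficients.

A proper convex cone lies in a half-space. So let $\ell$ be a linear form on $\mathcal V$ with $\ell(E_S)=0$ and $\ell(\Psi(q))\ge0$ for all admissible $q$. We show that $\ell=0$. The key point is that a nonnegative function cannot have a simple pole along a curve, because it would change sign there.

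\emph{Circles.} Let $m_1\ne m_2$ be in $S$, $Q=m_1+m_2$ and $\theta=m_1^2+m_2^2$. The denominator $\theta-|q|^2-|q-Qe|^2$ has a simple zero on the circle with diameter $[m_1e,m_2e]$. No other denominator vanishes on an arc of this circle. Hence $\ell(|C_{Q,\theta}(-q)|^2)=0$ on the circle, for $y\neq0$.

The pair $(Q,\theta)$ determines $\{m_1,m_2\}$. It also determines at most one pair $(m_3,m_4)$ in $S$ with $m_4-m_3=Q$ and $m_4^2-m_3^2=\theta$. If there is no such pair, $C_{Q,\theta}(-q)$ is a positive multiple of $f_{m_1}f_{m_2}$, and $\ell(N_{m_1}N_{m_2})=0$. If there is one, the four numbers form a quartet and
$$C_{Q,\theta}(-q)=A\,f_{m_1}f_{m_2}+B\,f_{m_4}\bar f_{m_3},\qquad A=D(-q;m_1,m_2),\quad B=D(-q;m_4,-m_3).$$
On the circle we then have
$$A^2\,\ell(N_{m_1}N_{m_2})+AB\,\ell(f_{m_1}f_{m_2}f_{m_3}\bar f_{m_4}+{\rm c.c.})+B^2\,\ell(N_{m_3}N_{m_4})=0 .$$
Both $A$ and $B$ are positive for $y\ne0$. Let $q\to m_1e$ along the circle, so that $|y|/|q-m_1e|\to1$. By (\ref{D}), $A\to1/4$, while $B\to0$ because $m_1\ne m_4$ and $m_1\ne-m_3$. The ratio $B/A$ thus takes infinitely many values, and the three coefficients vanish.

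In any quartet two of $m_1,m_2,m_3$ differ, since $3m^2\ne(3m)^2$. So $\ell$ vanishes on all quartet terms and on all $N_mN_{m'}$ with $m\ne m'$.

\emph{Lines.} For $y\ne0$, the coefficient of $N_m^2$ in (\ref{G}) has exactly two poles. They are simple, and they come from $(Q,\theta)=\pm(2m,2m^2)$ in the first sum. They lie on the lines $x=-m/2$ and $x=3m/2$. Suppose that some $\ell(N_m^2)$ is nonzero, and take the largest such $|m|$. The pole at $x=3m/2$ cannot be cancelled by another term, which is a contradiction. So $\ell$ vanishes on the quartic part of $\mathcal V$.

\emph{Quadratic part.} We are left with $\sum_m\ell(N_m)T(q,m)\ge0$. Take $q=R(\cos\phi,\sin\phi)$ with $R>\max|m|$. Use $(1-2\xi t+t^2)^{-2}=\sum_lC^{(2)}_l(\xi)t^l$, where the Gegenbauer polynomials $C_l^{(2)}(\cos\phi)$ are orthogonal for the weight $\sin^4\phi\,d\phi$. Then
$$\sum_m\ell(N_m)T(q,m)=\frac{\sin^4\phi}2\sum_{l\ {\rm even}}\frac{C_l^{(2)}(\cos\phi)}{R^{l+2}}\sum_m\ell(N_m)\,m^{l+2}.$$
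The term $l=0$ is zero because $\ell(E_S)=0$. The function therefore has zero mean in $\phi$. Being nonnegative, it vanishes identically, and so do all the moments $\sum_m\ell(N_m)m^{l+2}$ with even $l$. The $m^2$ are distinct and nonzero, so $\ell(N_m)=0$ for all $m$. \qed
\end{proof}

\subsection{Exclusion of other resonances}

\begin{lemma}\label{lattice}
Let $S$ be as in lemma~\ref{tree}. After an arbitrarily small displacement of the $q_j$, there are a lattice $\Gamma$ containing $\Lambda=Se\cup\{q_j\}$, an integer $\mu\geq1$ with $\mu\Gamma\subset\mathcal L$, and $\kappa>0$ such that the following holds for monomials on $\Gamma$.
\begin{enumerate}
\item[(i)] A monomial of degree at most $r$, with at most one index outside $\Lambda$, has $\Omega=0$ or $|\Omega|\ge\kappa$. If $\Omega=0$, all its indices are in $\Lambda$, and it contains each $a_{q_j}$ as many times as $\bar a_{q_j}$.
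\item[(ii)] Consider a quartic monomial with $|\Omega|<\kappa$ and $W\ne0$. If all its indices are in $\Lambda$, it is a product of two actions. If exactly two are outside $\Lambda$, these two carry opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Write wave vectors as $k=Xe+Yg$ in a basis $(e,g)$. Then
$$\Omega=\sum\sigma_iX_i^2+2(e\cdot g)\sum\sigma_iX_iY_i+|g|^2\sum\sigma_iY_i^2 .$$
Call a monomial \emph{balanced} if the three sums vanish, that is, if $\sum\sigma_ik_i\otimes k_i=0$. This depends only on the coordinates $(X_i,Y_i)$.

Start from a vector $g_0$ for which $1$, $e\cdot g_0$ and $|g_0|^2$ are rationally independent. For rational coordinates, $\Omega=0$ is then equivalent to being balanced. Move the $q_j$ slightly so that their coordinates $(X_j,Y_j)$ are rational. We also require that each of the polynomials
\begin{equation}
\sum_j\nu_jY_j^2,\qquad \sum_j\nu_jY_j^2-\sigma\Big(\sum_j\nu_jY_j\Big)^2\qquad\Big(\nu_j\in\mathbb Z,\ \sum|\nu_j|\le r,\ \sigma=\pm1\Big)
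\label{gen}
\end{equation}
be nonzero at $(Y_j)$, unless it is the zero polynomial. Let $n_0$ be a common denominator of the coordinates, and $\Gamma=n_0^{-1}(\mathbb Ze+\mathbb Zg)$. From now on the coordinates are fixed and $g$ varies near $g_0$.

The monomials in (i) form a finite list, because the last index is fixed by momentum. Add to the list the quartic monomials that have exactly two indices outside $\Lambda$, of equal sign, and that have $|\Omega|<1$ for some $g$ near $g_0$. These are also finite in number, since their indices are bounded. By continuity there is $\kappa\in(0,1)$ such that every unbalanced monomial of the list has $|\Omega|\ge\kappa$ for all $g$ near $g_0$. Choose such a $g$ in the dense set $\mathbb Q\mathcal L$. Then $\mu\Gamma\subset\mathcal L$ for some integer $\mu$. It remains to examine the balanced monomials.

For $k\in\Lambda$, let $\nu_k$ be the number of factors $a_k$ minus the number of factors $\bar a_k$, and put $\nu_j=\nu_{q_j}$. If all indices are in $\Lambda$, then $\sum\nu_jY_j^2=0$, so every $\nu_j$ is zero.

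Suppose there is exactly one index $k'\notin\Lambda$, with sign $-\sigma$. Then $k'=\sigma\sum\nu_kk$ and $\sum\nu_k\,k\otimes k=\sigma\,k'\otimes k'$. By the $YY$ component, the second polynomial in (\ref{gen}) vanishes, hence vanishes identically. So either all $\nu_j$ are zero, or a single one is nonzero and equals $\sigma$. In the first case the $XX$ component is (\ref{clos}), and $k'\in Se\cup\{0\}$. In the second case $k'=q_j+\xi e$ for some $\xi$, and the $XY$ component gives $\xi Y_j=0$, so $k'=q_j$. Both cases are impossible, which proves (i).

Finally, consider a balanced quartic monomial. It cannot have four equal signs. If it has two signs of each kind, then $k_1+k_2=k_3+k_4$ and $(k_1-k_2)^{\otimes2}=(k_3-k_4)^{\otimes2}$, so $\{k_1,k_2\}=\{k_3,k_4\}$. If it has three equal signs, then $k_4^{\otimes2}=k_1^{\otimes2}+k_2^{\otimes2}+k_3^{\otimes2}$. Testing on a vector orthogonal to $k_4$ shows that the four vectors are collinear, so $W=0$. This proves (ii). \qed
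\end{proof}

The last paragraph has a further consequence. If the three entries of the Gram matrix of $\mathcal L$ are rationally independent, no exact four-wave resonance of the plate transfers energy. Such a plate is frozen according to the usual criterion, and yet theorem~\ref{main} applies to it.

\section{The space-time Fourier spectrum}

We now prove theorem~\ref{main}. Choose $L$ with $(4/3)^L\ge K$ and an even $r\ge s+10$, so that $r\geq12$. Take $S$, the $q_j$, $\Gamma$ and $\kappa$ from the previous section, and apply lemma~\ref{nf} on $\Gamma$. Let $M$ be the label of the root. Split the new variable as $u=v+c$, where $v$ is supported in $\Lambda$ and $c$ outside. The components of $v$ are the $f_m$ and the spectator amplitudes, whose actions are denoted by $I_j$.

\subsection{The slow evolution of the amplitudes}

The interaction that we shall impose is
$$\mathcal K=\sum_{p}\big(f_{m_1}f_{m_2}f_{m_3}\bar f_p+{\rm c.c.}\big)\in\mathcal V,$$
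where $p$ runs over the internal nodes and $m_1,m_2,m_3$ are the children of $p$. Set $\gamma_0=0$ and $\gamma_{n+1}=3\gamma_n-\pi/2$. The system $i\,df_m/d\tau=\partial\mathcal K/\partial\bar f_m$ has solutions of the form $f^0_m(\tau)=e^{i\gamma_n}x_n(\tau)$ for $m$ in generation $n$, provided that the real functions $x_n$ obey
\begin{equation}
\frac{dx_n}{d\tau}=x_{n-1}^3-x_n^2\,x_{n+1},\qquad 0\le n\le L,\qquad x_{-1}=x_{L+1}=0 .
\label{shell}
\end{equation}
This is a cubic analogue of the dyadic model of Katz and Pavlovi\'c~\cite{Katz}. It conserves $\sum x_n^2$. Each generation has $\sum m^2=M^2$, so $x_n^2$ is the fraction of the energy in generation $n$.

Start from $x=(1,0,\dots,0)$. By induction on $n$, all $x_n$ stay nonnegative. The $x_n$ and their derivatives of every order are bounded. A function that converges and has a bounded second derivative has a first derivative tending to zero. Since $x_L$ increases, it converges, and so $x_{L-1}^3=dx_L/d\tau\to0$. If $x_n\to0$ for some $1\le n<L$, then $dx_n/d\tau\to0$, and (\ref{shell}) gives $x_{n-1}\to0$. Therefore
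\begin{equation}
x(\tau)\longrightarrow(0,\dots,0,1)\qquad\text{as }\tau\to\infty .
\label{limit}
\end{equation}

\subsection{The nonlinear dispersion relation}

By lemma~\ref{lattice}(i), $Z(v)$ commutes with each $I_j$. By lemma~\ref{lattice}(ii), $Z_4(v)$ is the sum of $\sum_{j,m}I_jT(q_j,m)N_m$ and a function of $I$.

The term $Z_6(v)$ is given by (\ref{Z6}). No $B_{k,\theta}$ contains a product of three factors $f$, since $W=0$ on collinear vectors. So $Z_6(v)$ has no term of degree six in $f$. Its part of degree four in $f$ is $\sum_jI_jG(q_j;f)$. Indeed, the $q_j$ are admissible, so all denominators in (\ref{G}) have modulus at least $\kappa$ by lemma~\ref{lattice}(i). Its part of degree two in $f$ is a combination of the $N_m$. Hence
\begin{equation}
Z(v)=\sum_jI_j\Psi(q_j)+\sum_mU_m(I)N_m+h(I)+O(|v|^8),
\label{red}
\end{equation}
where the $U_m$ are real quadratic forms and $h$ is a polynomial.

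By proposition~\ref{prop} there are $J_j>0$ and $\lambda$ such that $\sum_jJ_j\Psi(q_j)=\mathcal K+\lambda E_S$. Fix a small $\eta>0$, to be chosen below. The same proposition gives $J_j'$ and $\lambda'$ such that
$$\sum_jJ'_jT(q_j,m)+\eta^2U_m(J)=\lambda'm^2\qquad\text{for all }m\in S .$$
We take as initial data
\begin{equation}
f_m(0)=\varepsilon f_m^0(0),\qquad u_{q_j}(0)=(\eta\varepsilon^2J_j+\varepsilon^4J'_j)^{1/2},\qquad c(0)=0 .
\label{data}
\end{equation}
With these actions, the terms of $H_2+Z(v)$ that are quadratic in $f$ give the frequencies
\begin{equation}
\omega_m=\varpi m^2+O(\varepsilon^6),\qquad \varpi=1+\eta\lambda\varepsilon^2+\lambda'\varepsilon^4 .
\label{nldr}
\end{equation}
The shift is proportional to the linear frequency, so it detunes no resonance. The terms that are quartic in $f$ reduce to $\eta\varepsilon^2\mathcal K$ at leading order.

\subsection{Control of the other modes and width of the line}

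Fix $\tau_0>0$ and consider $0\le t\le\tau_0\varepsilon^{-4}$. Constants $C$ may depend on all previous choices, but not on $\varepsilon$. The difficulty is that the quartic terms act at a rate $\varepsilon^2$, much faster than the cascade. We use a continuity argument under the assumptions
\begin{equation}
|v|\le C_0\varepsilon,\qquad \|c\|_s\le\varepsilon^6,
\label{boot}
\end{equation}
where $C_0$ is chosen larger than $1+\sup_\tau|f^0|+(\eta\sum J_j)^{1/2}$.

By lemma~\ref{lattice}, $Z$ has no term linear in $c$. Moreover, the part of $Z_4$ that is quadratic in $c$ is a Hermitian form $\sum\mathcal M_{kk'}(v)\bar c_kc_{k'}$. Its entries are $O(\varepsilon^2)$. They vanish unless $k-k'$ lies in a fixed finite set and $\big||k|^2-|k'|^2\big|\le C$.

Introduce the weight $w_k=(1+\varepsilon^2|k|^2)^{s/2}$ and the norm $\|c\|_w^2=\sum w_k^2|c_k|^2$. Then
$$\varepsilon^s\|c\|_s\le\|c\|_w\le C\|c\|_s,\qquad w_{k+k'}\le C(w_k+w_{k'}).$$
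Whenever $\mathcal M_{kk'}\ne0$, we have $|w_k^2-w_{k'}^2|\le C\varepsilon^2w_kw_{k'}$. The contribution of the Hermitian form to $\frac d{dt}\|c\|_w^2$ is therefore bounded by
$$\sum_{k,k'}|w_k^2-w_{k'}^2|\,|\mathcal M_{kk'}|\,|c_k||c_{k'}|\le C\varepsilon^4\|c\|_w^2 .$$
The term $H_2$ contributes nothing.

Every other term of $Z$ involving $c$ has degree $d$ and $b\ge2$ factors $c$, with $d\ge6$ or $b\ge3$. By Young's inequality, its contribution to $\dot c$ has weighted norm at most
$$C\varepsilon^{d-b}\|c\|_{\ell^1}^{b-2}\|c\|_w\le C\varepsilon^4\|c\|_w .$$
The remainder $\mathcal R$ contributes $O(\varepsilon^{r+1})$. Altogether,
$$\frac d{dt}\|c\|_w\le C\varepsilon^4\|c\|_w+C\varepsilon^{r+1}.$$
Gronwall's lemma gives $\|c\|_w\le C\varepsilon^{r-3}$. Hence $\|c\|_s\le C\varepsilon^{r-s-3}\le C\varepsilon^7$, which improves the second bound in (\ref{boot}).

The equation for $v$ differs from the one generated by $H_2+Z(v)$ by $O(\varepsilon\|c\|_s^2+\varepsilon^{r+1})=O(\varepsilon^{13})$. It follows that $\dot I_j=O(\varepsilon^{14})$, and $I_j(t)=I_j(0)+O(\varepsilon^{10})$. By (\ref{red})--(\ref{nldr}),
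$$i\dot f_m=\varpi m^2f_m+\eta\varepsilon^2\frac{\partial\mathcal K}{\partial\bar f_m}+O(\varepsilon^7).$$
The polynomial $\mathcal K$ is invariant under $f_m\mapsto e^{-i\varpi m^2t}f_m$. So $\varepsilon^{-1}e^{i\varpi m^2t}f_m$ solves the equations of $\eta\mathcal K$ in the time $\varepsilon^4t$, up to an error $O(\varepsilon^2)$. A second use of Gronwall's lemma yields
$$f_m(t)=\varepsilon f_m^0(\eta\varepsilon^4t)\,e^{-i\varpi m^2t}+O(\varepsilon^3).$$
This improves the first bound in (\ref{boot}). For small $\varepsilon$, both bounds therefore hold on the whole interval.

The function $a=\Phi(u)$ is a smooth solution of (\ref{fvk}), and $\|a-u\|_s=O(\varepsilon^3)$. Outside $Se$ its norm is $\varepsilon(\eta\sum_jJ_j|q_j|^{2s})^{1/2}+O(\varepsilon^3)$. Rescale by $\mu$ to obtain a solution on $\mathcal L$, and set $\mathcal S=\mu Se$ and $k_*=\mu Me$. Rename $\mu^2|M|\varepsilon$ as $\varepsilon$, so that $\sum|k|^2|F_k|^2=1$.

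The leaves satisfy $|k|\le(3/4)^L|k_*|\le|k_*|/K$. The objects $S$, $q_j$, $J_j$ and $\mu$ do not depend on $\delta$. We can thus choose $\eta$ so small that the second part of (\ref{sol}) holds. By (\ref{limit}), we can then choose $\tau_0$ so large that the required bound on $F_k(\tau_*)$ holds. This proves theorem~\ref{main}. \qed

\medskip
Formula (\ref{sol}) determines the space-time spectrum. Over the duration of the transfer, the time Fourier transform of each $a_k$, $k\in\mathcal S$, is a fixed profile in the variable $(\omega-\varpi|k|^2)/\varepsilon^4$, up to a factor and a relative error $O(\varepsilon^2)$ in $L^2$. The line is shifted by an amount of order $\varepsilon^2$ and has a width of order $\varepsilon^4$. An energy $\varepsilon^2$ is moved in a time of order $\varepsilon^{-4}$, so the energy scales as $P^{1/3}$ with the mean flux. These are the amplitude scalings of the WTT, although the solution is coherent and the spectrum is discrete.

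\section{Finite size effects}

The cascade above is carried by a surface that is close to a cylinder. We now show why a nearly developable motion is needed. Let $\overline H_4(a)\ge0$ be the time average of the stretching energy along the \emph{linear} motion starting from $a$. Let $\mathcal N=\sum|a_k|^2$ be the wave action, which the plate equations do not conserve.

That an averaged Hamiltonian is an approximate invariant is a classical idea. Here the invariant is positive, and the energy alone controls all error terms.

\begin{theorem}\label{obs}
Let the cell be a rectangle whose squared aspect ratio is rational, and let $n\ge1$. There is $C$ such that every smooth solution with $H\le\varepsilon^2\le1$ satisfies
\begin{equation}
|\overline H_4(a(t))-\overline H_4(a(0))|\le C\varepsilon^6\qquad\text{for }|t|\le\varepsilon^{-n}.
\label{inv}
\end{equation}
If $\overline H_4(a(0))\ge2C\varepsilon^6$, then for the same times and every $\alpha\in(0,1)$,
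\begin{equation}
\mathcal N(t)^{1-\alpha}H^\alpha\ge c_\alpha\,\overline H_4(a(0))^{1/2},
\label{action}
\end{equation}
where $c_\alpha>0$ depends only on $\alpha$ and on the cell.
\end{theorem}

\begin{proof}
All $|k|^2$ are integer multiples of some $\kappa>0$. Apply lemma~\ref{nf} with this $\kappa$ and an even $r\ge n+4$. Then $Z_4=\overline H_4$ and $\{Z,H_2\}=0$. So $\{Z\circ\Phi^{-1},H\}=\{Z,\mathcal R\}\circ\Phi^{-1}$ has no Taylor term of degree $r$ or less.

Let $\mathcal I=\overline H_4+P_6+\dots+P_r$ be the Taylor polynomial of degree $r$ of $Z\circ\Phi^{-1}$. The $P_d$ are sums of iterated brackets, so $P_d\in\mathcal P_d$. Comparing degrees gives the exact identity
$$\frac{d\mathcal I}{dt}=\{\mathcal I,H\}=\{P_r,H_4\}\in\mathcal P_{r+2}.$$
For any $P\in\mathcal P_d$ with $d\geq4$, Young's and H\"older's inequalities give
$$|P(a)|\le C\|a\|_{\ell^{d/(d-1)}}^d\le C\|a\|_1^d ,$$
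because $|k|^{-1}$ belongs to $\ell^p$ for every $p>2$. Since $\|a\|_1^2\le H$ at all times, $|\mathcal I-\overline H_4|\le C\varepsilon^6$ and $|d\mathcal I/dt|\le C\varepsilon^{r+2}$. This proves (\ref{inv}).

Put $\psi(\mathbf x,t')=\sum_k|a_k|e^{i(k\cdot\mathbf x-|k|^2t')}$, and let $\langle\cdot\rangle$ be the mean over the cell and one time period. Since $0\le W\le3/4$,
$$\overline H_4(a)\le\tfrac1{32}\langle(\psi+\bar\psi)^4\rangle\le\tfrac12\langle|\psi|^4\rangle .$$
The periodic Strichartz estimate~\cite{BD} states that $\langle|\psi|^4\rangle\le C_\alpha\|a\|_\alpha^4$ for every $\alpha>0$. Finally, $\|a\|_\alpha^2\le\mathcal N^{1-\alpha}H^\alpha$ by H\"older's inequality. Together with (\ref{inv}), these bounds give (\ref{action}). \qed
\end{proof}

The quantity $\overline H_4(a)$ vanishes exactly when $[\zeta,\zeta]=0$ throughout the linear motion. Consider initial data $\varepsilon a^0$, with a fixed shape $a^0$ that is not of this kind. For small $\varepsilon$, (\ref{action}) keeps $\mathcal N$ above a fixed multiple of $H$. The modes with $|k|>R$ hold an action of at most $H/R^2$. A fixed fraction of the energy must therefore remain in a fixed finite set of modes, for a time longer than any power of $1/\varepsilon$.

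The theorem covers the aspect ratio $2:1$ used in~\cite{Mordant}, although with different boundary conditions. The solutions of theorem~\ref{main} can lose almost all their action because their $\overline H_4$ comes only from the spectators, and can be made as small as desired compared with $H^2$.

\section{Conclusions}

The picture drawn from the measurements of~\cite{Mordant} is that of weakly nonlinear waves carrying energy along a narrow, slightly shifted dispersion relation. We have shown that the F\"oppl--von K\'arm\'an equations have exact solutions of this kind in every periodic cell, over an arbitrarily large ratio of scales. Discreteness alone does not forbid a cascade, even when no four-wave resonance is active. In rational rectangles it does add an approximate invariant, which holds back part of the energy of any motion that is not developable.

These results have limits. The initial data are finely tuned, and the initial wavenumbers and the threshold on $\varepsilon$ depend on $K$. We do not show that typical data cascade, nor that a single solution reaches infinite wavenumber. Free edges, forcing and damping are not included, so the measured spectral exponent is not explained here. The invariant of theorem~\ref{obs} suggests a test: the averaged stretching energy can be computed from profilometry data, and its variation could indicate the passage from discrete to kinetic turbulence.

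\end{document}
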